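\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{$\Box$\vspace{2ex}}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title{Hyperelliptic Jacobians and split orthogonal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be any field in which $2\neq0$, let $W$ be the split orthogonal space over $k$ of dimension $2n+1\geq3$ and determinant $(-1)^n$, and let $f(x)\in k[x]$ be monic and separable of degree $2n+1$. The group $G=\SO(W)$ acts by conjugation on the self-adjoint operators with characteristic polynomial $f$. Over a separable closure $k^s$ this action is transitive, with a finite stabilizer $A$. The orbits over $k$ are indexed by the kernel of a map of pointed sets
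$$\gamma:H^1(k,A)\rightarrow H^1(k,G).$$
Bhargava and Gross identified $A$ with $J[2]$, where $J$ is the Jacobian of the curve $y^2=f(x)$. The $2$-descent map therefore embeds $J(k)/2J(k)$ in $H^1(k,A)$, and their main result \cite[\S6, Proposition~6]{BG} is the following.

\begin{theorem}\label{main}
The map $\gamma$ is trivial on $J(k)/2J(k)$. Consequently, $J(k)/2J(k)$ injects into the set of $G(k)$-orbits of self-adjoint operators with characteristic polynomial $f$.
\end{theorem}

To see why this should hold, take $n=1$. Let $\beta_1,\beta_2,\beta_3$ be the roots of $f$, and let $e=(x_0,y_0)$ be a $k^s$-point of the elliptic curve with $y_0\neq0$. By the duplication formula, the three numbers
$$z_i=\frac{y_0}{\beta_i-x_0}+\frac{f'(x_0)}{2y_0}$$
satisfy $z_i^2=x(2e)-\beta_i$. They give a point of the conic $\sum z_i^2/f'(\beta_i)=0$, which is the conic of isotropic lines in $W$. Adding a $2$-torsion point to $e$ can only change the signs of the $z_i$. So if $2e$ is rational, the Galois group moves our point by sign changes, and the conic twisted by these signs has a rational point.

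In this paper we carry out that argument in every genus. We attach an isotropic subspace of dimension $n$ to an arbitrary divisor over $k^s$, by a formula in which adding a Weierstrass point to the divisor changes one sign and nothing else. The theorem then follows from the definition of the descent map. The whole proof consists of Proposition~\ref{key} and the lines after it. What comes before sets up the statement and recalls how to twist an orthogonal space, so that no result of \cite{BG} is assumed.

The proof in \cite{BG} relies on the theorem that the Fano variety of a pencil of quadrics is a torsor for $J$ (see Donagi \cite{D}, and Wang \cite{W} for general fields). Thorne \cite{T} showed how to work on the curve instead, and Laga and Thorne \cite{LT1} developed this further. There one builds an orthogonal space from a divisor or line bundle defined over $k$. A proof along those lines has two tasks: to split the space, and to show that it belongs to the class given by $2$-descent. The second task amounts to the explicit ``$x-T$'' formula for the descent map, a theorem of Schaefer \cite{Sc}. In our argument the second task does not arise. We also need no divisor defined over $k$, no Mumford representation, and no reduction to divisors avoiding the Weierstrass points.

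The closest earlier work is the paper \cite{LT2} of Laga and Thorne, and our subspaces are theirs (see Remark~\ref{compare}). They use them to embed the Kummer variety in an orthogonal Grassmannian, describe the action of $J[2]$ through the Clifford group, and give a twisted version of the embedding related to soluble $2$-coverings. Evaluating sections at the Weierstrass points to obtain isotropic subspaces goes back to Desale and Ramanan \cite{DR}. We claim no novelty for the subspaces or for their symmetries. Our purpose is to show that formula (\ref{Z}) below yields all the properties needed in a few lines, and that these alone imply Theorem~\ref{main}.

Besides elementary linear and bilinear algebra, the proof uses three textbook facts:
\begin{itemize}
\item {\it Galois descent.} If $\Gamma=\Gal(k^s/k)$ acts continuously and semilinearly on a $k^s$-vector space $V$, then $V^\Gamma\otimes_k k^s=V$ \cite[Lemma~18.1]{K}.
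\item {\it Riemann's inequality.} For a divisor $D$ on a smooth projective curve of genus $n$, the functions $s$ with $\dv(s)+D\geq0$ form, with $0$, a space of dimension at least $\deg D+1-n$ \cite[\S1.4]{St}.
\item {\it The Jacobian.} The group $J(k^s)$ consists of the divisor classes of degree zero on the curve over $k^s$. Multiplication by $2$ on it is surjective, with kernel of order $2^{2n}$ \cite{Mi}.
\end{itemize}
In the last section we deduce the statements of \cite{BG} that $\gamma$ is also trivial on the classes coming from quadratic twists and from Selmer groups.

\section{Orbits and Galois cohomology}

We use the model of $W$ from \cite[\S5]{BG}. Let $\beta$ be the class of $x$ in $k[x]/(f)$, and let $\langle\lambda,\mu\rangle$ be the coefficient of $\beta^{2n}$ in $\lambda\mu$, with respect to the basis $1,\beta,\ldots,\beta^{2n}$. The Gram matrix has ones on the anti-diagonal and zeros above it, so the form is split of determinant $(-1)^n$. We take this space as $W$. Multiplication by $\beta$ is a self-adjoint operator $T$ with characteristic polynomial $f$.

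Let $\beta_1,\ldots,\beta_{2n+1}\in k^s$ be the roots of $f$, and write $\sigma(\beta_i)=\beta_{\sigma i}$ for $\sigma\in\Gamma$. Evaluation at the roots identifies $W^s=W\otimes k^s$ with $(k^s)^{2n+1}$, where $(\sigma w)_{\sigma i}=\sigma(w_i)$. For any polynomial $p$ of degree at most $2n$, Lagrange interpolation gives
\begin{equation}\label{lagrange}
\sum_i\frac{p(\beta_i)}{f'(\beta_i)}=\mbox{the coefficient of $x^{2n}$ in $p$}.
\end{equation}
Hence $\langle v,w\rangle=\sum_i v_iw_i/f'(\beta_i)$. In these coordinates $T$ is diagonal with distinct entries. Its stabilizer $A\subset G(k^s)$ is thus the group of diagonal matrices with entries $\pm1$ and determinant $1$, which has order $2^{2n}$. The map $\gamma$ is induced by this inclusion.

Any self-adjoint operator with characteristic polynomial $f$ has an orthogonal basis of eigenvectors over $k^s$, and we can scale the $i$th of them to have norm $1/f'(\beta_i)$. The operator is then $gTg^{-1}$ for an orthogonal $g$. As the dimension is odd, one of $\pm g$ lies in $G(k^s)$. For $g\in G(k^s)$, the operator $gTg^{-1}$ is defined over $k$ exactly when the cocycle $g^{-1}\sigma(g)$ takes values in $A$. Two such elements $g,h$ give the same $G(k)$-orbit exactly when $h\in G(k)gA$, that is, when their cocycles have the same class in $H^1(k,A)$. This is the bijection between the orbits over $k$ and the kernel of $\gamma$. It reduces Theorem~\ref{main} to its first assertion.

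We will recognize classes in the kernel by the following standard criterion.

\begin{lemma}\label{twist}
Let $a_\sigma$ be a continuous $1$-cocycle with values in $A$. Suppose that $W^s$ has an isotropic subspace $Z$ of dimension $n$ such that $\sigma(Z)=a_\sigma Z$ for all $\sigma\in\Gamma$. Then $\gamma$ is trivial on the class of $a_\sigma$.
\end{lemma}

\begin{proof}
The maps $w\mapsto a_\sigma\sigma(w)$ define a semilinear action of $\Gamma$ on $W^s$, which preserves $Z$ because $a_\sigma^2=1$. By Galois descent, the fixed vectors form an orthogonal space $W_a$ of dimension $2n+1$ over $k$, with an isotropic subspace of dimension $n$. So $W_a$ is the sum of $n$ hyperbolic planes and a line. Since $\det a_\sigma=1$, we have $\wedge^{2n+1}W_a=\wedge^{2n+1}W$ inside $\wedge^{2n+1}W^s$, and the two spaces have the same determinant. Hence there is an isometry $g:W_a\rightarrow W$. Extend it to $W^s$, and choose its sign so that $g\in G(k^s)$. For $w\in W_a$ we have $gw=\sigma(gw)=\sigma(g)a_\sigma^{-1}w$. Therefore $a_\sigma=g^{-1}\sigma(g)$.
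\end{proof}

\section{Hyperelliptic curves and isotropic subspaces}

Write $C$ for the smooth projective model of $y^2=f(x)$, a curve of genus $n$. All functions and divisors on $C$ will be taken over $k^s$, and a bar will denote the action of the involution $y\mapsto-y$. This involution fixes the points $P_i=(\beta_i,0)$ and the point $P$ at infinity.

A non-zero function $\psi$ can be written as $y^mu$, where $m=\ord_{P_i}\psi$ and $u$ is a unit at $P_i$. Since $\bar u(P_i)=u(P_i)$, we obtain
\begin{equation}\label{sign}
(\bar\psi/\psi)(P_i)=(-1)^{\ord_{P_i}\psi}.
\end{equation}

We first recall the identification of $J[2]$ with $A$ that is meant in Theorem~\ref{main}. Let $d_i\in J(k^s)$ be the class of $P_i-P$. Let $r_i$ be the reflection of $W^s$ which negates the $i$th coordinate, so that $-r_i\in A$.

\begin{lemma}\label{torsion}
The rule $d_i\mapsto-r_i$ defines an isomorphism of Galois modules $J[2]\cong A$.
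\end{lemma}

\begin{proof}
The divisors of $x-\beta_i$ and $y$ give $2d_i=0$ and $\sum d_i=0$. If $\sum_{i\in S}(P_i-P)=\dv(\psi)$, then $\bar\psi/\psi$ has no zeros or poles, so is constant. By (\ref{sign}), the set $S$ contains all of the indices or none. Thus there are no further relations, and the $d_i$ generate a group of order $2^{2n}$, which must be $J[2]$. The elements $-r_i$ satisfy exactly the same relations, so they generate $A$. Finally, $\Gamma$ permutes both families as it permutes the roots.
\end{proof}

Now let $E$ be any divisor on $C$, and let $m_i$ be the multiplicity of $P_i$ in $E$. Consider the vector space
$$H(E)=\{s\in k^s(C)^*:\ \dv(s)+E-\bar E+(2n-1)P\geq0\}\cup\{0\}.$$
The points $P_i$ cancel in $E-\bar E$, so every $s\in H(E)$ is regular at each of them. We may therefore define a subspace of $W^s$ by
\begin{equation}\label{Z}
Z(E)=\bigl\{\,\bigl((-1)^{m_i}s(P_i)\bigr)_i\ :\ s\in H(E)\,\bigr\}.
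\end{equation}

\begin{proposition}\label{key}
The subspace $Z(E)$ is isotropic of dimension $n$, and depends only on the linear equivalence class of $E$. For $e\in J(k^s)$, $a\in J[2]=A$, and $\sigma\in\Gamma$, we have
$$Z(e+a)=aZ(e)\qquad\mbox{and}\qquad Z(\sigma e)=\sigma Z(e).$$
\end{proposition}

\begin{proof}
Let $s\in H(E)$ be non-zero, and let $z$ be its image in $Z(E)$. The function $p=s\bar s$ lies in $k^s(x)$ and satisfies $\dv(p)\geq-(4n-2)P$. It is therefore a non-zero polynomial of degree at most $2n-1$, and $p(\beta_i)=z_i^2$. Such a polynomial cannot vanish at all $2n+1$ roots, so $z\neq0$. By (\ref{lagrange}), we have $\langle z,z\rangle=0$. Thus $Z(E)$ is isotropic and isomorphic to $H(E)$. Its dimension is at least $n$ by Riemann's inequality, and no isotropic subspace of $W^s$ is larger.

If we replace $E$ by $E+\dv(\psi)$, then $H(E)$ is multiplied by $\bar\psi/\psi$. By (\ref{sign}), the values at $P_i$ are multiplied by $(-1)^{\ord_{P_i}\psi}$. So is the factor $(-1)^{m_i}$, and hence $Z(E)$ does not change.

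If we replace $E$ by $E+P_i-P$, then $H(E)$ stays the same and only the $i$th sign in (\ref{Z}) changes. Hence $Z(e+d_i)=r_iZ(e)=(-r_i)Z(e)$, which gives the first formula.

The second formula holds because $\sigma$ carries $H(E)$ onto $H(\sigma E)$, the point $P_{\sigma i}$ has multiplicity $m_i$ in $\sigma E$, and $(\sigma s)(P_{\sigma i})=\sigma(s(P_i))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write a given point of $J(k)$ as $2e$, with $e\in J(k^s)$. By definition, its image in $H^1(k,A)$ is the class of the cocycle $a_\sigma=\sigma e-e$. Proposition~\ref{key} gives
$$\sigma Z(e)=Z(\sigma e)=Z(e+a_\sigma)=a_\sigma Z(e),$$
and Lemma~\ref{twist} shows that $\gamma$ is trivial on this class.
\end{proof}

The next two remarks connect (\ref{Z}) with earlier constructions. Neither is used elsewhere.

\begin{remark}\label{compare}{\em
Suppose that $E=mP-D$, where $D$ is effective of degree $m$ and avoids the Weierstrass points. Let $U(x)$ be the monic polynomial with divisor $D+\bar D-2mP$. Then all the signs in (\ref{Z}) are $+1$, and
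$$H(E)=U^{-1}H^0\bigl(C,\mathcal O((2n+2m-1)P-2D)\bigr).$$
Its image in $W^s$ is the subspace attached to $D-mP$ in the introduction of \cite{LT2}. For general $E$, our signs express the canonical trivialization of $\mathcal O(E)\otimes\mathcal O(\bar E)^{-1}$ at the fixed points of the involution.}
\end{remark}

\begin{remark}{\em
The same functions give the rational point on the Fano variety that is used in \cite{BG}. For $s\in H(E)$ put $c=(-1)^m(xs/y)(P)$, where $m$ is the multiplicity of $P$ in $E$. The product of $xs/y$ with its conjugate is $-x^2p/f$, so the coefficient of $x^{2n-1}$ in $p$ is $-c^2$. Applying (\ref{lagrange}) to $p$ and to $xp$, we find
$$\langle z,z\rangle=0,\qquad\langle Tz,z\rangle+c^2=0.$$
Formula (\ref{sign}) also holds at $P$, as one sees from the uniformizer $x^n/y$. So the space of pairs $(z,c)$ depends only on the class of $E$. It is Galois equivariant as before, and adding $P_i-P$ to $E$ moves it by $(r_i,-1)$, or equivalently by $(-r_i,1)$. When $E$ represents a class $e$ with $2e\in J(k)$, it therefore descends to an $n$-dimensional subspace of $W_a\oplus k$ on which both quadrics vanish.}
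\end{remark}

\section{Quadratic twists and global fields}

For $d\in k^*$, let $J_d$ be the Jacobian of $dy^2=f(x)$. The map $(x,y)\mapsto(x,\sqrt d\,y)$ induces an isomorphism $\phi:J_d\rightarrow J$ over $k^s$. Since the hyperelliptic involution acts on $J$ by $-1$, we have $\sigma(\phi)=\pm\phi$ for each $\sigma\in\Gamma$. In particular, $\phi$ identifies the Galois modules $J_d[2]$ and $J[2]=A$.

Take $e'\in J_d(k^s)$ with $2e'\in J_d(k)$, and put $a_\sigma=\sigma e'-e'$ and $e=\phi(e')$. Then $\sigma e=\pm e+a_\sigma$. Now $s\mapsto\bar s$ carries $H(E)$ onto $H(-E)$ and preserves the values at the $P_i$, so $Z(-e)=Z(e)$. We again get $\sigma Z(e)=a_\sigma Z(e)$, and Lemma~\ref{twist} yields the result of \cite[Remark~7]{BG}.

\begin{proposition}\label{twists}
For every $d\in k^*$, the map $\gamma$ is trivial on $J_d(k)/2J_d(k)$.
\end{proposition}

Suppose finally that $k$ is a global field. The $2$-Selmer group of $J_d$ consists of the classes in $H^1(k,A)$ which come from $J_d(k_v)$ at every place $v$. The case $d=1$ of the following is \cite[Proposition~8]{BG}, and we deduce it in the same way.

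\begin{proposition}
For every $d\in k^*$, the map $\gamma$ is trivial on the $2$-Selmer group of $J_d$.
\end{proposition}

\begin{proof}
Let $a_\sigma$ represent a Selmer class, and let $W_a$ be the space of vectors fixed by all the maps $w\mapsto a_\sigma\sigma(w)$. Proposition~\ref{twists}, applied over $k_v$, shows that $W_a\otimes k_v\cong W\otimes k_v$ for all $v$. The Hasse--Minkowski theorem \cite[\S66]{O} states that non-degenerate quadratic spaces which are isometric over every completion are isometric over $k$. As in Lemma~\ref{twist}, an isometry $W_a\rightarrow W$ gives an element $g\in G(k^s)$ with $a_\sigma=g^{-1}\sigma(g)$.
\end{proof}

\end{document}
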